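\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inside}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{A Local $T(b)$ Theorem on Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

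\begin{abstract}
We prove a local $T(b)$ theorem for singular integrals with any number of parameters. The test functions are tensor products of $L^2$ functions. Each factor may depend on other sides of the rectangle, as long as these dependences form no cycle. We also show that every cycle makes the theorem false. In particular, Christ's local $T(b)$ theorem fails if cubes are simply replaced by rectangles.
\end{abstract}

\maketitle

\section{Introduction}

Boundedness criteria for general singular integrals on product spaces begin with the $T(1)$ theorem of Journ\'e \cite{Jo}. Pott and Villarroya \cite{PV} and Martikainen \cite{Ma} replaced his operator-valued hypotheses by scalar conditions of mixed type. Hyt\"onen and Martikainen \cite{HM2} treated non-doubling measures, and Ou \cite{Ou2} extended the mixed conditions to any number of parameters. The step from $1$ to $b$ was taken by Ou \cite{Ou}, who tests on tensor products of pseudo-accretive functions, and by Han, Lee and Lin \cite{HLL}, who allow para-accretive factors. These theorems are global: a fixed bounded function has to be nondegenerate at every place and every scale.

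In one parameter, much more is true. In the local theorem of Christ \cite{Ch}, each cube has its own test function, and only the mean over that cube has to be large. This flexibility is what made $T(b)$ theorems effective in problems about analytic capacity and elliptic equations. Nazarov, Treil and Volberg \cite{NTV} proved a non-doubling version. Test functions in $L^2$ were admitted in \cite{AHMTT} for dyadic models and by Auscher and Yang \cite{AY} for standard kernels; see also \cite{AR,HM1,HN}. To our knowledge, no local theorem was known with two or more parameters. The one-parameter proofs rest on stopping times, and maximal rectangles, unlike maximal cubes, overlap.

In this paper we prove a local $T(b)$ theorem on $\R^{d_1}\times\dots\times\R^{d_n}$, and we determine exactly on which sides of a rectangle the factors of its test function may depend.

\begin{defn}\label{system}
Fix $B\ge1$. A \emph{test function} on a cube $I$ is a function $b$ supported in $I$ with $\int b=|I|$ and $\int|b|^2\le B|I|$.

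Let $G$ be a directed graph on $\{1,\dots,n\}$ without loops. A \emph{$G$-system} assigns to each product of cubes $R=I_1\times\dots\times I_n$ and each $\eps\in\{+,-\}^n$ a function
\[
b^\eps_R=b^\eps_{R,1}\otimes\dots\otimes b^\eps_{R,n}.
\]
The $k$th factor is a test function on $I_k$. It depends only on $(\eps_k,I_k)$ and on those $(\eps_j,I_j)$ for which $j\to k$ is an edge of $G$.
\end{defn}

The signs $\eps$ label the partial adjoints $T^\eps$ of $T$. The main testing condition says that $T^\eps b^\eps_R$ lies in the product $BMO$ space of $R$. Our result, Theorems \ref{main} and \ref{cycle}, is that \emph{the local $T(b)$ theorem holds for $G$-systems if and only if $G$ has no directed cycle}.

For $n=2$ this reads as follows. One may test on $b_I\otimes c_J$, where $(b_I)$ and $(c_J)$ are arbitrary families of test functions. The choice $b_I=b1_I/\ave{b}_I$, $c_J=c1_J/\ave{c}_J$ gives a localized form of the hypotheses of \cite{Ou}, but in general our functions are unbounded and may vanish on most of the cube. One may even test on $b_I\otimes c_{I,J}$. For $b_{I,J}\otimes c_{I,J}$ the theorem is false, even when the test functions and their images under all four operators are uniformly bounded.

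The proof separates the work in one variable from the interaction between the variables. In one variable we expand a bilinear form into blocks. Each block is either a kernel term or a paraproduct containing a single test function. The expansion is linear, it does not depend on the operator, and its blocks are square summable. It can therefore be repeated in the next variable, separately for each block, with test functions that depend on that block. No stopping time over rectangles is needed. The stopping cubes and martingale differences are those of \cite{NTV,AHMTT,AR,HM1}. The telescoping goes back to \cite{BCR,Fi} and was used for local $T(b)$ theorems in \cite{AY}. The counterexample was suggested by Carleson's family of rectangles \cite{Ca}, as presented by Tao \cite{Ta}.

As is customary, we make a qualitative continuity assumption on the operator, which does not enter the estimates. As in \cite{Jo,Ou}, all partial adjoints are tested, and all of them turn out to be bounded. We treat only Lebesgue measure and test functions in $L^2$.

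Section 2 contains the assumptions and Section 3 the paraproduct estimate. In Section 4 we state the theorems and the one-variable expansion, whose three parts are treated in Sections 5--7. Section 8 combines the variables, and Section 9 gives the counterexample.

\section{Assumptions on the operator}\label{assump}

Cubes are half-open with sides parallel to the axes, and a rectangle is a product of cubes. We write $\D_k(I)$ for the cubes obtained from $I$ by $k$ bisections, and $\D(I)=\bigcup_{k\ge0}\D_k(I)$. Further, $\ave f_I$ is the average of $f$ on $I$, $\pair fg=\int fg$, and $\|f\|$ is the $L^2$ norm. We fix $0<\delta<1$. Implied constants depend only on $n$, the dimensions, $\delta$ and $B$.

\subsection*{Local $b$-adapted martingale differences}
A test function $b$ on $I\subset\R^d$ is allowed to carry an \emph{exceptional set} $Z\subset I$ with $|Z|\le|I|/(16B)$. It may be empty. In a $G$-system, $Z$ obeys the same dependence rule as its factor. A cube $J\in\D(I)$ is \emph{tame} for $b$ if it contains a point $x\notin Z$ with
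\[
M(|b|^2)(x)\le16\cdot3^dB^2,
\]
where $M$ is the uncentered maximal operator over cubes. By the weak type inequality, the cubes that are not tame cover at most $|I|/(8B)$. Ancestors of tame cubes are tame, and
\begin{equation}\label{tame}
\int_{\lambda J}|b|^2\lesssim|\lambda J|\qquad(J\text{ tame},\ \lambda\ge1).
\end{equation}

Fix a cube $Q$ and test functions $b_I$, $I\in\D(Q)$. The stopping children of $F\in\D(Q)$ are the maximal $J\in\D(F)$ that are not tame for $b_F$ or satisfy $|\ave{b_F}_J|<1/2$. If $W$ is the union of those of the second kind, then
\[
|F|\le\tfrac12|W|+(B|F|\,|F\setminus W|)^{1/2},
\]
so $|F\setminus W|\ge|F|/(4B)$. Hence the stopping children cover at most $(1-\frac1{8B})|F|$. Starting from $Q$ and iterating, we obtain a family $\F$ with
\begin{equation}\label{sparse}
\sum_{F\in\F,\,F\subset S}|F|\le8B|S|\qquad(S\in\D(Q)).
\end{equation}
Let $F(J)$ be the smallest cube of $\F$ containing $J$. Then $J$ is tame for $b_{F(J)}$, and $1/2\le|\ave{b_{F(J)}}_J|\lesssim1$. Put
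\[
m_J(f)=\frac{\ave f_J}{\ave{b_{F(J)}}_J},\qquad E_kf=\sum_{J\in\D_k(Q)}m_J(f)\,b_{F(J)}1_J,
\]
and $\Delta_Jf=1_J(E_{k+1}f-E_kf)$ for $J\in\D_k(Q)$. Note that $\int\Delta_Jf=0$.

\begin{lem}\label{conv}
For $f\in L^2(Q)$ we have $E_kf\to f$ in $L^2(Q)$.
\end{lem}

\begin{proof}
By \eqref{tame}, $\|E_kf\|\lesssim\|f\|$, so we may assume $|f|\le1$. Let $W_r$ be the union of the stopping cubes of the $r$th generation, so that $|W_r|\to0$. The terms of $E_kf$ with $F(J)$ of generation at least $r$ have a sum of norm $\lesssim|W_r|^{1/2}$. The sum of the other terms is dominated by $2\sum_F|b_F|\in L^2$, where $F$ runs over the generations less than $r$. It tends to $0$ on $W_r$ and, by Lebesgue differentiation, to $f$ almost everywhere off $W_r$. Thus $\limsup_k\|E_kf-f\|\lesssim|W_r|^{1/2}$.
\end{proof}

\subsection*{Full Calder\'on--Zygmund structure}
The operator $T$ is given by a form
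\[
\Lambda(f_1\otimes\dots\otimes f_n,\ g_1\otimes\dots\otimes g_n)=\pair{Tf}{g},
\]
linear in each of $2n$ compactly supported $L^2$ functions. We assume a priori that $\Lambda$ is continuous in these functions when their supports stay in fixed cubes. Interchanging $f_k$ and $g_k$ for all $k$ with $\eps_k=-$ gives the form $\Lambda^\eps$ of the partial adjoint $T^\eps$.

Let $\emptyset\ne A\subset\{1,\dots,n\}$, and let $K$ be a function of $(x_k,y_k)_{k\in A}$, defined when $x_k\ne y_k$ for all $k\in A$. For $k$ in a subset $A_0\subset A$, take a difference of $K$ either in $x_k$ or in $y_k$, with an increment $|z_k|\le|x_k-y_k|/2$. We call $K$ \emph{standard with constant $C$} if, for all such choices including $A_0=\emptyset$, the result is bounded by
\[
C\prod_{k\in A}\frac1{|x_k-y_k|^{d_k}}\prod_{k\in A_0}\frac{|z_k|^\delta}{|x_k-y_k|^\delta}.
\]
We assume that there is a standard kernel in all $n$ variables, with constant $C_0$, such that
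\begin{equation}\label{full}
\Lambda(f,g)=\iint K(x,y)f(y)g(x)\,dx\,dy
\end{equation}
whenever $f_k$ and $g_k$ have disjoint supports for every $k$.

A pair $(\varphi,\psi)$ of compactly supported $L^2$ functions on $\R^d$ is \emph{separated} if, for some cube $J$, one of them is supported in $J$ and the other vanishes on $J$. We then let $[\varphi,\psi]$ be the supremum of $|\iint K(x,y)\varphi(y)\psi(x)\,dx\,dy|$ over the one-parameter standard kernels with constant $1$. For a translate $I=J+\ell(J)z$, $z\in\Z^d$, write $\rho(I,J)=(1+|z|)^{-d-\delta}$.

\begin{lem}
For a separated pair, the integrals above converge absolutely and
\begin{equation}\label{hardy}
[\varphi,\psi]\lesssim\|\varphi\|\,\|\psi\|.
\end{equation}
If $\psi$ is supported in $J$ with mean zero, and $\varphi$ vanishes on $J$, then
\begin{equation}\label{tail}
[\varphi,\psi]\lesssim\|\psi\|\sum_I\rho(I,J)\|\varphi1_I\|.
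\end{equation}
\end{lem}

\begin{proof}
The function $w=\dist(\cdot,\partial J)^{-1/2}$ has integral $\lesssim r^{d-1/2}$ over every ball of radius $r$. Hence $\int|x-y|^{-d}w(y)\,dy\lesssim w(x)$, where $y$ runs over the side of $\partial J$ not containing $x$. Schur's test gives \eqref{hardy}. For \eqref{tail}, use \eqref{hardy} on the boundedly many $I$ near $J$. On the others, subtract the value of the kernel at the center of $J$.
\end{proof}

Summing \eqref{tame} over annuli, we also see that
\begin{equation}\label{annuli}
\sum_I\rho(I,J)\|b1_I\|^2\lesssim|J|\qquad\text{if $J$ or its parent is tame for $b$.}
\end{equation}

\subsection*{Partial Calder\'on--Zygmund structure}
The \emph{Haar functions of $I$} are $|I|^{-1/2}1_I$, which we say lives on $I$, and the usual cancellative Haar functions, each of which lives on its cube $J\in\D(I)$. They form an orthonormal basis of $L^2(I)$. A tensor product of Haar functions lives on the product of the cubes.

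Fix a $G$-system, and let $\eps$ and $R$ be given. Let $A'$ be the complement of $A\subset\{1,\dots,n\}$, and put $b_{A'}=\bigotimes_{k\in A'}b^\eps_{R,k}$. A set $\Omega\subset\prod_{k\in A'}I_k$ is \emph{tame} if it is a finite union of products of cubes that are tame for these factors. Let $\mathcal H(\Omega)$ be the linear span of the Haar functions of $\prod_{k\in A'}I_k$ that live on rectangles contained in $\Omega$.

Suppose that $A$ and $A'$ are nonempty. We assume that for all $\eps$, $R$, tame $\Omega$ and $h\in\mathcal H(\Omega)$ there is a standard kernel $K$ in the variables $A$, with constant $C_0|\Omega|^{1/2}\|h\|$, such that
\begin{equation}\label{partial}
\Lambda^\eps(\varphi\otimes b_{A'},\psi\otimes h)=\iint K(x,y)\varphi(y)\psi(x)\,dx\,dy.
\end{equation}
Here $\varphi=\bigotimes_{k\in A}\varphi_k$ and $\psi=\bigotimes_{k\in A}\psi_k$, where $\varphi_k$ and $\psi_k$ have disjoint supports.

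\subsection*{BMO conditions}
The main assumption is the case $A=\emptyset$. For all $\eps$, $R$ and tame $\Omega\subset R$,
\begin{equation}\label{bmo}
\sum_{h\text{ lives in }\Omega}|\pair{T^\eps b^\eps_R}{h}|^2\le C_0^2|\Omega|,
\end{equation}
where $h$ runs over the Haar functions of $R$. This holds, for instance, if $|T^\eps b_R^\eps|\le C_0$ on $R$. No separate weak boundedness or diagonal $BMO$ condition is imposed.

The representations \eqref{full} and \eqref{partial} extend to separated pairs: shrink the function supported in $J$ to a smaller concentric cube, and pass to the limit by continuity and dominated convergence. Integrating in one variable at a time, we can then summarize all the assumptions as
\begin{equation}\label{all}
|\Lambda^\eps(\varphi\otimes b_{A'},\psi\otimes h)|\le C_0|\Omega|^{1/2}\|h\|\prod_{k\in A}[\varphi_k,\psi_k]
\end{equation}
for every $A$. If $A'=\emptyset$, the factor $|\Omega|^{1/2}\|h\|$ is omitted.

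Here are two ways to check the assumptions. Recall that for $n=2$, $T$ is in \emph{Journ\'e's class} if, in each variable, it has a kernel whose values are Calder\'on--Zygmund operators in the other variable. The size and H\"older estimates of this kernel are measured in the Calder\'on--Zygmund norm, which is the $L^2$ operator norm plus the kernel constant.

\begin{prop}\label{check}
\textup{(i)} Let $U^\eps_{R,k}\ge0$ be weights on $I_k$ that obey the dependence rule of Definition \ref{system}, with $\int U^\eps_{R,k}\le B|I_k|$. Suppose that, for all finite unions $\Omega$ of dyadic subrectangles of $R$, the left side of \eqref{bmo} is at most $\int_\Omega U^\eps_{R,1}\otimes\dots\otimes U^\eps_{R,n}$. Then \eqref{bmo} holds with $C_0\lesssim1$ for suitable exceptional sets.

\textup{(ii)} If $n=2$ and $T$ is in Journ\'e's class, then \eqref{full} and \eqref{partial} hold for every $G$-system.
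\end{prop}

\begin{proof}
(i) For a weight $U$ on $I$, let $Z$ be the union of the maximal dyadic cubes on which its average exceeds $16B^2$. Then $|Z|\le|I|/(16B)$. Let $P$ average over these cubes and act as the identity elsewhere, so that $PU\lesssim1$. The indicator of a tame cube is invariant under $P$. For tame $\Omega$ it follows that $\int_\Omega\bigotimes_kU_k=\int_\Omega\bigotimes_kP_kU_k\lesssim|\Omega|$.

(ii) The kernel of the operator-valued kernel gives \eqref{full}. For \eqref{partial}, it suffices to show that $|\pair{Sb}{h}|\lesssim|\Omega|^{1/2}\|h\|$ when $S$ has Calder\'on--Zygmund norm $1$ and $b$ is a test function on $I$. If $\Omega=I$, this follows from $\|Sb\|^2\lesssim|I|$. Otherwise, consider a maximal dyadic cube $J\subset\Omega$. It is tame. Splitting $b$ into its parts on and off a fixed dilate of $J$, we get from \eqref{tame} that $\int_J|Sb-\ave{Sb}_J|^2\lesssim|J|$. Sum over these disjoint cubes.
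\end{proof}

\section{Multi-parameter paraproducts}

One estimate covers the full and the mixed paraproducts. Its proof is the standard argument for $H^1$--$BMO$ duality \cite{Be,CF}; compare \cite[Section 3]{Ou} and \cite{MO}. Divide the variables into two groups, labelled $+$ and $-$, either of which may be empty. Let $(J_{\alpha^+})$ and $(J_{\alpha^-})$ be countable families of rectangles in these groups, with repetitions allowed. For $\alpha=(\alpha^+,\alpha^-)$ put $J_\alpha=J_{\alpha^+}\times J_{\alpha^-}$.

\begin{prop}\label{para}
Suppose that $\sum_{\alpha\in\A}|c_\alpha|^2\le|\bigcup_{\alpha\in\A}J_\alpha|$ for every finite set $\A$. Then
\[
\sum_\alpha\big|c_\alpha\ave{f_{\alpha^-}}_{J_{\alpha^+}}\ave{g_{\alpha^+}}_{J_{\alpha^-}}\big|\lesssim\Big(\sum_{\alpha^-}\|f_{\alpha^-}\|^2\Big)^{1/2}\Big(\sum_{\alpha^+}\|g_{\alpha^+}\|^2\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
We may assume that the sum is finite. Let $\lambda_\alpha$ be the product of the two averages, and put
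\[
s=\Big(\sum_\alpha|\lambda_\alpha|^2\frac{1_{J_\alpha}}{|J_\alpha|}\Big)^{1/2},\qquad W_l=\{s>2^l\}.
\]
Each $\alpha$ with $\lambda_\alpha\ne0$ lies in exactly one of the sets
\[
\A_l=\{\alpha:|J_\alpha\cap W_l|>|J_\alpha|/2\ge|J_\alpha\cap W_{l+1}|\},\qquad l\in\Z.
\]
The strong maximal operator $M_s$ is bounded on $L^2$, so $\Omega_l=\bigcup_{\alpha\in\A_l}J_\alpha$ has measure $\lesssim|W_l|$. Also
\[
\sum_{\alpha\in\A_l}|\lambda_\alpha|^2\le2\int_{\Omega_l\setminus W_{l+1}}s^2\lesssim4^l|W_l|.
\]
Hence $\sum|c_\alpha\lambda_\alpha|\lesssim\sum_l2^l|W_l|\lesssim\|s\|_{L^1}$. Finally,
\[
s^2\le\Big(\sum_{\alpha^-}(M_sf_{\alpha^-})^2\otimes\frac{1_{J_{\alpha^-}}}{|J_{\alpha^-}|}\Big)\Big(\sum_{\alpha^+}\frac{1_{J_{\alpha^+}}}{|J_{\alpha^+}|}\otimes(M_sg_{\alpha^+})^2\Big),
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Main theorem and the strategy}

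\begin{thm}\label{main}
Suppose that $G$ has no directed cycle. If $T$ satisfies \eqref{full}, \eqref{partial} and \eqref{bmo} for some $G$-system, then $T$ and all its partial adjoints extend to bounded operators on $L^2$, with norms $\lesssim C_0$.
\end{thm}

\begin{thm}\label{cycle}
Suppose that $G$ has a directed cycle. Then there is an operator $T$, unbounded on $L^2$, that satisfies all the assumptions of Section \ref{assump} for a $G$-system with some finite $B$ and $C_0$. Moreover:
\begin{enumerate}
\item the kernel of $T$ is antisymmetric in each variable, so $T^\eps=\pm T$, and for $n=2$ the operator is in Journ\'e's class;
\item the test functions $b_R$ do not depend on $\eps$, and their factors are uniformly bounded multiples of indicator functions;
\item $\sup_R\|Tb_R\|_{L^\infty}<\infty$.
\end{enumerate}
\end{thm}

Theorem \ref{main} and Proposition \ref{check} give the following bi-parameter statement.

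\begin{cor}
Let $n=2$, and let $T$ be in Journ\'e's class and a priori bounded. Let $b_I^\pm$ and $c_J^\pm$ be test functions on the cubes of $\R^{d_1}$ and $\R^{d_2}$. Let $U_I^\pm$ and $V_J^\pm$ be weights on $I$ and $J$ with averages at most $B$. Suppose that
\[
\sum_{h\text{ lives in }\Omega}\big|\pair{T^\eps(b_I^{\eps_1}\otimes c_J^{\eps_2})}{h}\big|^2\le\int_\Omega U_I^{\eps_1}\otimes V_J^{\eps_2}
\]
for all $\eps$, $I$, $J$ and all finite unions $\Omega$ of dyadic subrectangles of $I\times J$. Then the norms of the four operators $T^\eps$ are bounded in terms of $B$ and the kernel estimates. The same holds if $c_J^\pm$ and $V_J^\pm$ also depend on $(\eps_1,I)$.
\end{cor}

By Bessel's inequality, the hypothesis holds if $|T^\eps(b_I^{\eps_1}\otimes c_J^{\eps_2})|^2\le U_I^{\eps_1}\otimes V_J^{\eps_2}$ on $I\times J$. Similarly, for $n=1$ one can take $U=|T^\eps b^\eps_I|^2$ in Proposition \ref{check}, which recovers the theorem of \cite{AY} for $L^2$ test functions.

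From here to the end of Section 7 we work in one variable. Fix $Q\subset\R^d$ and two families of test functions $b_I^+$, $b_I^-$, $I\in\D(Q)$. The objects of Section \ref{assump} built from them carry the superscripts $\pm$. A family $(u_\alpha)$ is \emph{Bessel} if $\sum|\pair f{u_\alpha}|^2\lesssim\|f\|^2$, or equivalently if $\|\sum t_\alpha u_\alpha\|^2\lesssim\sum|t_\alpha|^2$. For $J\in\D(F)$, let $H_F(J)$ be the closed span of the Haar functions of $F$ that live in $J$. It contains all $L^2$ functions on $J$ with mean zero, and $H_F(F)=L^2(F)$.

\begin{defn}
A \emph{block} $\B$ consists of quadruples $(u_\alpha,w_\alpha,\varphi_\alpha,\psi_\alpha)$, $\alpha\in\B$, of functions in $L^2(Q)$, together with linear maps $X_\B,Y_\B$ from $L^2(Q)$ into Hilbert spaces. It is of one of three types.

\emph{Type $0$.} There is only one $\alpha$. The pair $(\varphi_\alpha,\psi_\alpha)$ is separated with $[\varphi_\alpha,\psi_\alpha]\lesssim1$, and $X_\B f=\pair f{u_\alpha}$, $Y_\B g=\pair g{w_\alpha}$.

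\emph{Type $+$.} There is a cube $F$ with $\varphi_\alpha=b_F^+$ for all $\alpha\in\B$. Each $\alpha$ has a cube $J_\alpha$, tame for $b_F^+$, with $\psi_\alpha\in H_F(J_\alpha)$, and $(\psi_\alpha)_{\alpha\in\B}$ is Bessel. The map $X_\B$ takes values in $L^2(Q)$, and
\[
\pair f{u_\alpha}=\ave{X_\B f}_{J_\alpha},\qquad Y_\B g=(\pair g{w_\alpha})_{\alpha\in\B}\in\ell^2(\B).
\]

\emph{Type $-$.} This is the mirror image of type $+$: interchange $(u,\varphi,X,b^+)$ and $(w,\psi,Y,b^-)$.
\end{defn}

\begin{prop}\label{expand}
There is a countable collection of blocks with
\begin{equation}\label{ortho}
\sum_\B\|X_\B f\|^2\lesssim\|f\|^2,\qquad\sum_\B\|Y_\B g\|^2\lesssim\|g\|^2,
\end{equation}
such that, for every bounded bilinear form $\Gamma$ on $L^2(Q)$,
\[
\Gamma(f,g)=\sum_\B\sum_{\alpha\in\B}\pair f{u_\alpha}\pair g{w_\alpha}\,\Gamma(\varphi_\alpha,\psi_\alpha).
\]
The series converges along an increasing sequence of finite index sets that does not depend on $\Gamma$, $f$ or $g$.
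\end{prop}

By Lemma \ref{conv}, $\Gamma(f,g)=\lim_N\Gamma(E_N^+f,E_N^-g)$. Telescoping gives $\Gamma(f,g)=\sigma_{\out}+\sigma_=+\sigma_{\inside}$, where
\begin{align*}
\sigma_{\out}&=\sum_{I\ne J}\Gamma(\Delta_I^+f,\Delta_J^-g)+\Big[\sum_J\Gamma\big(E_k^+f-m_J^+(f)b^+_{F^+(J)},\Delta_J^-g\big)\Big],\\
\sigma_=&=\Gamma(E_0^+f,E_0^-g)+\sum_J\Gamma(\Delta_J^+f,\Delta_J^-g),\\
\sigma_{\inside}&=\Big[\sum_Jm_J^+(f)\,\Gamma\big(b^+_{F^+(J)},\Delta_J^-g\big)\Big].
\end{align*}
Here $I,J\in\D_k(Q)$. The three parts are summed together over $k<N$, and then $N\to\infty$. A bracket means that the mirror image of the enclosed sum is added. We will not treat the mirror images separately.

Most blocks will have one element. Call $(\varphi,\psi)$ a \emph{unit pair} in each of the following cases:
\begin{itemize}
\item it is separated and $[\varphi,\psi]\lesssim1$;
\item $\varphi=|J|^{-1/2}b_F^+$ with $J$ tame for $b_F^+$, and $\psi\in H_F(J)$ with $\|\psi\|\lesssim1$;
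\item it is the mirror image of a pair of the second kind.
\end{itemize}
A sum $\sum\pair f{u_\alpha}\pair g{w_\alpha}\Gamma(\varphi_\alpha,\psi_\alpha)$ is \emph{elementary} if all its pairs are unit pairs and $(u_\alpha)$, $(w_\alpha)$ are Bessel. Its terms are then blocks satisfying \eqref{ortho}. Indeed, for a pair of the second kind, take $X_\B f=\pair f{u_\alpha}|J|^{-1/2}1_J$ and move the factor $|J|^{-1/2}$ from $\varphi_\alpha$ to $u_\alpha$. We will show that $\sigma_{\out}$ and $\sigma_=$ are elementary, and then divide $\sigma_{\inside}$ into blocks.

We need two control lemmas. They concern one family of test functions, so we drop the sign. We use the Carleson embedding theorem: if $a_J\ge0$ and $\sum_{J\subset S}a_J\lesssim|S|$ for all $S\in\D(Q)$, then $\sum a_J|\ave f_J|^2\lesssim\|f\|^2$.

A \emph{link} is an ordered pair of distinct cubes $I,J\in\D(Q)$ that have the same size or are parent and child, in either order. Its weight is $\omega(I,J)=\rho(I,J)|J|$ in the first case and $\omega(I,J)=|I|+|J|$ in the second. The weight is symmetric.

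\begin{lem}[First control lemma]\label{control1}
With both sums taken over links,
\[
\sum_{F(I)=F(J)}\omega(I,J)|m_I(f)-m_J(f)|^2+\sum_{F(I)\ne F(J)}\omega(I,J)|m_J(f)|^2\lesssim\|f\|^2.
\]
\end{lem}

\begin{proof}
Let $S\in\D(Q)$. The links with $J\in\D_j(S)$ and $I$ of the same size outside $S$ have total weight
\begin{equation}\label{layer}
\lesssim\sum_{J\in\D_j(S)}|J|\Big(1+\frac{\dist(J,S^c)}{\ell(J)}\Big)^{-\delta}\lesssim2^{-j\delta}|S|.
\end{equation}
Summing over $j$ and adding the link from $S$ to its parent, we get
\begin{equation}\label{boundary}
\sum_{J\subset S,\ I\not\subset S}\omega(I,J)\lesssim|S|.
\end{equation}

Next we claim that
\begin{equation}\label{energy}
\sum\omega(I,J)|\ave f_I-\ave f_J|^2\lesssim\|f\|^2.
\end{equation}
Let $f_l$, $l\ge1$, be the classical martingale differences of $f$, with $f_l$ constant on the cubes of $\D_l(Q)$. The links between parent and child contribute $\lesssim\sum\|f_l\|^2$. For $I,J\in\D_k(Q)$,
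\[
\ave f_I-\ave f_J=\sum_{1\le l\le k}\big(\ave{f_l}_I-\ave{f_l}_J\big).
\]
The $l$th term vanishes if $I$ and $J$ lie in the same cube of $\D_l(Q)$. So \eqref{layer} gives
\[
\sum_{I,J\in\D_k(Q)}\omega(I,J)|\ave{f_l}_I-\ave{f_l}_J|^2\lesssim2^{-(k-l)\delta}\|f_l\|^2.
\]
The inequalities of Minkowski and Young now prove \eqref{energy}.

If $F(I)=F(J)=F$, then
\[
|m_I(f)-m_J(f)|\lesssim|\ave f_I-\ave f_J|+|\ave f_J|\,|\ave{b_F}_I-\ave{b_F}_J|.
\]
By \eqref{energy} and Carleson embedding, it remains to prove $\sum_{J\subset S}a_J\lesssim|S|$ for
\[
a_J=\sum_{I:\,F(I)=F(J)}\omega(I,J)|\ave{b_{F(J)}}_I-\ave{b_{F(J)}}_J|^2+\sum_{I:\,F(I)\ne F(J)}\omega(I,J).
\]
The averages here are bounded, so \eqref{boundary} handles the links with $I\not\subset S$. Suppose that $I,J\subset S$.

If $F(I)=F(J)=F$, then either $F=F(S)$ or $F\subsetneq S$. Apply \eqref{energy} to $b_F1_S$ in the first case and to $b_F$ in the second. These links contribute $\lesssim|S|+\sum_{F\subset S}|F|$.

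If $F(I)\ne F(J)$, then one of these two stopping cubes contains exactly one of $I,J$, and so lies inside $S$. By \eqref{boundary}, these links contribute $\lesssim\sum_{F\subset S}|F|$. We conclude by \eqref{sparse}.
\end{proof}

\begin{lem}[Second control lemma]\label{control2}
We can write $\Delta_Jf=\sum_e\pair f{w_{J,e}}\chi_{J,e}$, with at most $2^{d+1}$ indices $e$, so that:
\begin{enumerate}
\item the whole family $(w_{J,e})$ is Bessel;
\item $\chi_{J,e}$ has mean zero and is a combination, with coefficients $O(|J|^{-1/2})$, of the functions $b_{F(J)}1_{J'}$ and $b_{J'}$, where $J'$ runs over the children of $J$; in particular $\|\chi_{J,e}\|\lesssim1$;
\item for each $F\in\F$, the family $(\chi_{J,e})_{F(J)=F}$ is Bessel.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F=F(J)$ and $b=b_F$. Summing over the children of $J$,
\[
\Delta_Jf=\sum_{J'\notin\F}\big(m_{J'}(f)-m_J(f)\big)b1_{J'}+\sum_{J'\in\F}\big(m_{J'}(f)b_{J'}-m_J(f)b1_{J'}\big).
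\]
For $\varphi\in L^2(J)$ put $\varphi^\circ=\varphi-\ave\varphi_J\,b1_J/\ave b_J$. This operation is linear and fixes $\Delta_Jf$. Apply it to the identity above, and let the $\chi_{J,e}$ be the functions $|J|^{-1/2}(b1_{J'})^\circ$ and, for $J'\in\F$, $|J|^{-1/2}(b_{J'})^\circ$. Then (2) is clear, and (1) follows from Lemma \ref{control1}.

For (3), let $P$ average over the stopping children of $F$ and act as the identity elsewhere. By \eqref{tame} and Lebesgue differentiation, $P(|b|^2)\lesssim1$. Thus $Pb$ is bounded, and for $g\in L^2$ the function $v=P(gb)$ satisfies $|v|^2\lesssim P(|g|^2)$. Hence $\|v\|\lesssim\|g\|$. The operator $P$ does not change averages over the cubes $J$ with $F(J)=F$, or over their children. Therefore
\begin{align*}
\pair g{(b1_{J'})^\circ}&=|J'|\big(\ave v_{J'}-\ave v_J\big)-|J'|\frac{\ave v_J}{\ave b_J}\big(\ave{Pb}_{J'}-\ave{Pb}_J\big),\\
\pair g{(b_{J'})^\circ}&=\pair g{b_{J'}}-|J'|\frac{\ave v_J}{\ave b_J}.
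\end{align*}
Square, divide by $|J|$ and sum. The first line gives $\lesssim\|v\|^2$ by orthogonality and Carleson embedding, since $Pb$ is bounded. In the second line the cubes $J'$ are disjoint, so it gives $\lesssim\|g\|^2+\|Mv\|^2$.
\end{proof}

\section{Separated: $\sigma_{\out}$}

Expand the martingale differences by Lemma \ref{control2}. For $I\ne J$ of the same size, \eqref{tail} gives $[\chi^+_{I,e},\chi^-_{J,e'}]\lesssim\rho(I,J)$. Divide this pair by $\rho(I,J)$, and multiply each of $w^+_{I,e}$ and $w^-_{J,e'}$ by $\rho(I,J)^{1/2}$. Since $\sum_I\rho(I,J)\lesssim1$, the resulting families are Bessel. So the first sum in $\sigma_{\out}$ is elementary.

In the second sum we omit the superscript $+$. Let $J\in\D_k(Q)$ and $F=F(J)$. Let $W_J$ be the union of the $I\in\D_k(Q)$ with $F(I)\ne F$. Then
\begin{align*}
E_kf-m_J(f)b_F={}&\sum_{I\ne J,\ F(I)=F}\big(m_I(f)-m_J(f)\big)b_F1_I\\
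&+\sum_{F(I)\ne F}m_I(f)\,b_{F(I)}1_I-m_J(f)\,b_F1_{W_J}.
\end{align*}
Every function on the right vanishes on $J$. By \eqref{tail} and \eqref{tame},
\[
[b_{F(I)}1_I,\chi^-_{J,e}]\lesssim\rho(I,J)|J|^{1/2}=\omega(I,J)^{1/2}\rho(I,J)^{1/2}.
\]
In the two sums over $I$, move the factor $\omega(I,J)^{1/2}$ to the coefficient of $f$ and the factor $\rho(I,J)^{1/2}$ to $w^-_{J,e}$. By Lemma \ref{control1}, the result is elementary.

For the last term, \eqref{tail}, the Cauchy--Schwarz inequality and \eqref{annuli} give
\[
[b_F1_{W_J},\chi^-_{J,e}]\lesssim\sum_{F(I)\ne F}\rho(I,J)\|b_F1_I\|\lesssim\Big(\sum_{F(I)\ne F}\omega(I,J)\Big)^{1/2}.
\]
Move this factor to $m_J(f)$ and use Lemma \ref{control1} again. Thus $\sigma_{\out}$ is elementary.

\section{Equal: $\sigma_=$}

The term $\Gamma(E_0^+f,E_0^-g)=\ave f_Q\ave g_Q\Gamma(b_Q^+,b_Q^-)$ is elementary, because $(|Q|^{-1/2}b_Q^+,|Q|^{-1/2}b_Q^-)$ is a unit pair.

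For the other terms, it suffices to write $\chi^+_{J,e}\otimes\chi^-_{J,e'}$ as a sum of boundedly many tensors formed from unit pairs. By Lemma \ref{control2}(2), we need only do this for $|J|^{-1/2}b1_{J'}\otimes\chi$. Here $J'$ is a child of $J$, $\chi=\chi^-_{J,e'}$, and $b=b_F^+$ with $F=F^+(J)$ or $F=J'$. Put
\[
\chi_0=\chi1_{J'}-\ave\chi_{J'}\,b^-_{J'}.
\]
This function is supported in $J'$, has mean zero, and satisfies $\|\chi_0\|\lesssim1$. We have
\[
b1_{J'}\otimes\chi=b1_{J'}\otimes\chi1_{J\setminus J'}-b1_{F\setminus J'}\otimes\chi_0+b\otimes\chi_0+\ave\chi_{J'}\,b1_{J'}\otimes b^-_{J'}.
\]
After multiplication by $|J|^{-1/2}$, all four terms give unit pairs. The first is separated, and \eqref{hardy} applies. The second is separated, and \eqref{tail} and \eqref{annuli} apply. The third is of the second kind, with tame cube $J$ if $F=F^+(J)$, and $J'$ if $F=J'$. The fourth is of the third kind, with test function $b^-_{J'}$ and tame cube $J'$, because $H_{J'}(J')=L^2(J')$ and $\|\ave\chi_{J'}\,b1_{J'}\|\lesssim1$. Thus $\sigma_=$ is elementary.

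\section{Inside: $\sigma_{\inside}$}

By Lemma \ref{control2}, the sum in $\sigma_{\inside}$ is
\[
\sum_{J,e}\ave f_J\,\pair g{w^-_{J,e}}\ \Gamma\Big(b^+_{F^+(J)},\ \frac{\chi^-_{J,e}}{\ave{b^+_{F^+(J)}}_J}\Big).
\]
Let $\mathcal S=\F^+\cup\F^-$. For $S\in\mathcal S$, let $\B_S$ consist of the pairs $(J,e)$ for which $S$ is the smallest cube of $\mathcal S$ containing $J$. Both $F^+(J)=F^+(S)$ and $F^-(J)=F^-(S)$ are constant on $\B_S$. So the first argument of $\Gamma$ is one fixed test function, for which all these $J$ are tame. The second arguments have mean zero on $J$, and they form a Bessel family by Lemma \ref{control2}(3).

Define $X_{\B_S}f$ to be $\ave f_{S'}$ on each maximal $S'\in\mathcal S$ strictly inside $S$, to be $f$ on the rest of $S$, and to be $0$ outside $S$. Then $\ave{X_{\B_S}f}_J=\ave f_J$ for $(J,e)\in\B_S$, so $\B_S$ is a block of type $+$. By \eqref{sparse} and Carleson embedding,
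\[
\sum_{S\in\mathcal S}\|X_{\B_S}f\|^2\le\|f\|^2+\sum_{S'\in\mathcal S}|S'|\,|\ave f_{S'}|^2\lesssim\|f\|^2.
\]
The estimate for the maps $Y_{\B_S}$ is Lemma \ref{control2}(1).

This proves Proposition \ref{expand}. The $N$th finite index set consists of the top term and the terms coming from the generations $k<N$.

\section{Mixed cases}

We now let each variable choose its own type of block, and prove Theorem \ref{main}. Since $G$ has no cycle, we may number the variables so that $j\to k$ implies $j<k$. Let $f$ and $g$ be finite sums of tensor products, supported in a rectangle $Q_1\times\dots\times Q_n$.

Give a block of type $\pm$ with cube $F$ the label $(\pm,F)$. Give a block of type $0$ in the $k$th variable the label $(+,Q_k)$. The first factors of the $G$-system form two families of test functions on $\D(Q_1)$. Apply Proposition \ref{expand} to them in the first variable.

Suppose that blocks $\B_1,\dots,\B_{k-1}$ have been chosen in the first $k-1$ variables. Use their labels as the values of $(\eps_j,I_j)$ for $j<k$. The $k$th factors of the system then depend only on $(\eps_k,I_k)$, so they form two families of test functions on $\D(Q_k)$. Apply Proposition \ref{expand} to these families in the $k$th variable. After $n$ steps,
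\begin{equation}\label{iterated}
|\Lambda(f,g)|\le\sum_{\B_1}\dots\sum_{\B_n}\ \sum_{\alpha\in\B_1\times\dots\times\B_n}\big|c_\alpha\pair f{u_\alpha}\pair g{w_\alpha}\big|.
\end{equation}
Here $u_\alpha=\bigotimes_ku_{\alpha_k}$, the functions $w_\alpha,\varphi_\alpha,\psi_\alpha$ are defined in the same way, and $c_\alpha=\Lambda(\varphi_\alpha,\psi_\alpha)$.

Fix $\B_1,\dots,\B_n$. Their labels form a sign vector $\eps$ and a rectangle $R$. Let $A$ be the set of variables with blocks of type $0$, and let $(\varphi_k,\psi_k)$, $k\in A$, be their separated pairs. For $k\in A'$, the test function of $\B_k$ is exactly $b^\eps_{R,k}$. Let $\theta_{\alpha_k}$ be the other member of its pair, that is, $\psi_{\alpha_k}$ for type $+$ and $\varphi_{\alpha_k}$ for type $-$. Put $\theta_\alpha=\bigotimes_{k\in A'}\theta_{\alpha_k}$ and $J_\alpha=\prod_{k\in A'}J_{\alpha_k}$. Then
\[
c_\alpha=\Lambda^\eps(\varphi\otimes b_{A'},\psi\otimes\theta_\alpha).
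\]

Let $\A$ be a finite set of indices. The set $\Omega=\bigcup_{\alpha\in\A}J_\alpha$ is tame. If $\sum|t_\alpha|^2\le1$, then $h=\sum_{\alpha\in\A}t_\alpha\theta_\alpha$ has $\|h\|\lesssim1$, because a tensor product of Bessel families is Bessel. Truncating the Haar expansion in each variable gives functions in $\mathcal H(\Omega)$ of norm at most $\|h\|$. By \eqref{all} and the continuity of $\Lambda$ in each factor, $|\sum t_\alpha c_\alpha|\lesssim C_0|\Omega|^{1/2}$. Therefore
\[
\sum_{\alpha\in\A}|c_\alpha|^2\lesssim C_0^2\,\Big|\bigcup_{\alpha\in\A}J_\alpha\Big|.
\]

Now put $\mathbf f=(X_{\B_1}\otimes\dots\otimes X_{\B_n})f$ and $\mathbf g=(Y_{\B_1}\otimes\dots\otimes Y_{\B_n})g$. Write $\alpha^\pm$ for the components of $\alpha$ in the variables of type $\pm$. Then $\mathbf f$ is a family, indexed by $\alpha^-$, of $L^2$ functions of the variables of type $+$, and conversely for $\mathbf g$. By the definition of a block,
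\[
\pair f{u_\alpha}=\ave{\mathbf f_{\alpha^-}}_{J_{\alpha^+}},\qquad\pair g{w_\alpha}=\ave{\mathbf g_{\alpha^+}}_{J_{\alpha^-}}.
\]
Proposition \ref{para} bounds the innermost sum in \eqref{iterated} by a constant times $C_0\|\mathbf f\|\,\|\mathbf g\|$. If $A'=\emptyset$, there is only one term, and the same bound follows directly from \eqref{all}.

The estimates \eqref{ortho} extend to functions with values in a Hilbert space. Summing first over $\B_n$, then over $\B_{n-1}$, and so on, we obtain
\[
\sum_{\B_1}\dots\sum_{\B_n}\|\mathbf f\|^2\lesssim\|f\|^2,\qquad\sum_{\B_1}\dots\sum_{\B_n}\|\mathbf g\|^2\lesssim\|g\|^2.
\]
Hence $|\Lambda(f,g)|\lesssim C_0\|f\|\,\|g\|$, and $T$ is bounded by density. Replacing $T$ by a partial adjoint only relabels the signs in the assumptions. This completes the proof of Theorem \ref{main}.

\section{Systems with a cycle}

We prove Theorem \ref{cycle}. Number the variables so that $1\to2\to\dots\to r\to1$ is a cycle of $G$, where $r\ge2$.

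Let $L=4n$. We use $L$-adic cubes, those of generation $a$ having side $L^{-a}$. For $p\ge1$, choose one child in each $L$-adic cube of generation $p-1$ in $\R^{d_k}$, and let $O_{k,p}$ be the union of these children. This set has density $L^{-d_k}$ in every $L$-adic cube of generation less than $p$. For fixed $k$ and different $p$, these sets are independent on the unit cube.

\subsection*{The operator}
Fix $\nu\ge1$ and put $N=2^\nu-1$. For $t\in\{0,\dots,N\}$ let
\[
\gamma_1(t)=N-t,\qquad\gamma_k(t)=t\quad(k\ge2).
\]
Let $D$ run over the dyadic intervals of $\{0,\dots,N\}$ with at least two elements, and let $D^-,D^+$ be the left and right halves of $D$. Write $D(k)$ for the half on which $\gamma_k$ is larger, so that $D(1)=D^-$ and $D(k)=D^+$ for $k\ge2$. Put
\[
p_k(D)=\min_{t\in D(k)}\gamma_k(t)\ge1.
\]
Let $\mathcal J_{k,t}$ consist of the $L$-adic cubes of generation $\gamma_k(t)$ in $[0,1)^{d_k}$ that are disjoint from $O_{k,p_k(D)}$ for every $D$ with $t\in D(k)$. There are at most $\nu$ such $D$, and $p_k(D)\le\gamma_k(t)$ for each of them. So the cubes of $\mathcal J_{k,t}$ have total measure at least $(1-1/L)^\nu$.

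In each variable choose real smooth functions $\phi,\zeta$, compactly supported in the open unit cube, with $\int\phi=1$, $\int\zeta=0$ and $\zeta\ne0$. Let $\phi_J,\zeta_J$ be their copies on $J$, with the same supremum norms. Let $T_{k,t}$ have the antisymmetric kernel
\[
K_{k,t}(x,y)=\sum_{J\in\mathcal J_{k,t}}\frac{\zeta_J(x)\phi_J(y)-\phi_J(x)\zeta_J(y)}{|J|}.
\]
Put $T_t=T_{1,t}\otimes\dots\otimes T_{n,t}$. Since $T_{k,t}1=\sum_J\zeta_J$, we have
\[
\|T_t1\|^2\gtrsim(1-1/L)^{n\nu}\ge(3/4)^\nu.
\]
Averaging over signs, we find $\eta_t=\pm1$ such that $T^{(\nu)}=\sum_t\eta_tT_t$ satisfies
\begin{equation}\label{large}
\|T^{(\nu)}1\|^2\ge\sum_t\|T_t1\|^2\gtrsim(3/2)^\nu.
\end{equation}
Here $1$ may be replaced by the indicator of the unit cube.

\subsection*{The test functions}
First let the sides $I_k$ of $R$ be $L$-adic subcubes of the unit cubes, of generations $a_k\ge0$. Put $s_1=N-a_1$, and $s_k=a_k$ for $k\ge2$.

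Suppose that $k\le r$, and let $j$ be its predecessor on the cycle. Suppose also that $s_j$ and $s_k$ are distinct elements of $\{0,\dots,N\}$, and that $s_k\notin D(k)$, where $D$ is the smallest dyadic interval containing both. Then $p_k(D)>\gamma_k(s_k)=a_k$, and we put
\[
b_{R,k}=L^{d_k}1_{I_k\cap O_{k,p_k(D)}}.
\]
This function has mean $1$ on $I_k$. It vanishes on the cubes of $\mathcal J_{k,t}$ for $t\in D(k)$, so
\begin{equation}\label{kill}
T_tb_R=0\qquad\text{for all }t\in D(k).
\end{equation}
In all other cases put $b_{R,k}=1_{I_k}$. Thus $b_{R,k}$ depends only on $I_k$ and, for $k\le r$, on the side length of its predecessor on the cycle.

\begin{lem}
$\|T^{(\nu)}b_R\|_{L^\infty}\lesssim1$, uniformly in $\nu$ and $R$.
\end{lem}

\begin{proof}
The cubes of $\mathcal J_{k,t}$ are disjoint, so
\[
\|T_{k,t}b_{R,k}\|_{L^\infty}\lesssim\min\big(1,L^{\gamma_k(t)-a_k}\big).
\]
Each $\gamma_k$ is injective. Hence the terms with $\gamma_k(t)<a_k$ for some $k$ are bounded by $n$ geometric series. The remaining $t$ are those with
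\begin{equation}\label{range}
\max_{k\ge2}s_k\le t\le s_1.
\end{equation}
If there is at most one such $t$, we are done. Otherwise $0\le s_k<s_1\le N$ for all $k\ge2$, and we claim that $T_tb_R=0$ for every $t$ in \eqref{range}.

Let $D$ be the smallest dyadic interval containing $s_1,\dots,s_r$. It contains the range \eqref{range}. We have $s_1\in D^+$, and $s_k\in D^-$ for some $k\le r$. Take the first such $k$. Then $k\ge2$ and $s_{k-1}\in D^+$. By \eqref{kill} for the edge $k-1\to k$, we get $T_tb_R=0$ for all $t\in D^+$.

If $s_r\in D^+$, the range \eqref{range} lies in $D^+$ and the claim follows. If $s_r\in D^-$, then \eqref{kill} for the edge $r\to1$ gives $T_tb_R=0$ for all $t\in D^-$ as well.
\end{proof}

\subsection*{Conclusion}
Translate $T^{(\nu)}$ and its test functions to the product of the cubes $Q_{k,\nu}=[2\nu,2\nu+1)^{d_k}$, and let $T$ be the sum of these translates over $\nu\ge1$. The sum is locally finite, so the a priori continuity holds. By \eqref{large}, $T$ is unbounded on $L^2$.

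We define the factors for an arbitrary $L$-adic cube $I_k$. If $I_k\subset Q_{k,\nu}$, use the rule above with this $\nu$. The rule needs only the generation of the predecessor, and gives $1_{I_k}$ if that generation is negative. If $I_k$ lies in no $Q_{k,\nu}$, then these cubes cover at most half of $I_k$, and we take the normalized indicator of the rest of $I_k$. With these choices $Tb_R=0$ unless all sides of $R$ lie in cubes $Q_{k,\nu}$ with the same $\nu$. In that case the lemma applies.

For a general cube $I_k$, fix an $L$-adic subcube $I_k'$ of side at least $\ell(I_k)/(2L)$. Use the factors attached to $\prod_kI_k'$, multiplied by $|I_k|/|I_k'|$. This gives a $G$-system with properties (2) and (3) of Theorem \ref{cycle}. We take the exceptional sets to be empty. Since $T^\eps=\pm T$, condition \eqref{bmo} follows from (3).

It remains to check the kernel conditions. The kernel $K_{k,t}$ vanishes unless $x$ and $y$ lie in the same cube of side $\ell=L^{-\gamma_k(t)}$. It is $O(\ell^{-d_k})$, and its gradient is $O(\ell^{-d_k-1})$. Summing over $t$ and over the disjointly supported translates,
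\begin{equation}\label{kernels}
\sum_{\nu,t}|K_{k,t}(x,y)|\lesssim|x-y|^{-d_k},\qquad\sum_{\nu,t}|\nabla K_{k,t}(x,y)|\lesssim|x-y|^{-d_k-1}.
\end{equation}
The kernel in \eqref{partial} is
\[
\sum_{\nu,t}\pm\Big\langle\bigotimes_{k\in A'}T_{k,t}b_{R,k},\,h\Big\rangle\prod_{k\in A}K_{k,t}(x_k,y_k).
\]
Its coefficients are $\lesssim\|h\|_{L^1}\le|\Omega|^{1/2}\|h\|$. Bounding a sum of products by the product of the sums, we see from \eqref{kernels} that it is standard with the required constant. The same argument gives \eqref{full}. Finally, the $T_{k,t}$ have uniformly bounded Calder\'on--Zygmund norms, so for $n=2$ the estimates \eqref{kernels} also place $T$ in Journ\'e's class. This proves Theorem \ref{cycle}.

\end{document}
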